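\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^{n+1}}
\newcommand{\Sp}{\mathbb S^n_+}
\newcommand{\e}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A mean curvature type flow with capillary boundary in a ball:\\
tangential contact, measurable initial sets and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the volume preserving mean curvature type flow of Wang and Weng in the unit ball. For every contact angle $\theta$ in the closed interval $[0,\pi]$ and every measurable star-shaped initial set, the flow has a unique global solution. It converges to a spherical cap at the optimal exponential rate $\sqrt{n^2+2nH_\infty\cos\theta+H_\infty^2}$, where $H_\infty$ is the mean curvature of the cap. The constant in this estimate depends on the initial set only through its volume. At the angles $0$ and $\pi$, where the problem degenerates, the solution joins the sphere in a $C^1$ way. The same results hold in all geodesic balls of space forms.

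\medskip\noindent
\textbf{Keywords} Mean curvature type flow $\cdot$ capillary boundary $\cdot$ tangential contact $\cdot$ a priori estimate $\cdot$ sharp rate
\end{abstract}

\section{Introduction}

This paper concerns a locally constrained curvature flow for hypersurfaces in the unit ball $\B\subset\R^{n+1}$, $n\ge2$, which meet $\mathbb S^n=\partial\B$ at a prescribed angle $\theta$. We allow $\theta=0$ and $\theta=\pi$, which describe a perfectly wetting and a perfectly non-wetting liquid.

For closed convex hypersurfaces, Huisken \cite{Hu} proved that mean curvature flow with a nonlocal volume constraint converges to a sphere. Guan and Li \cite{GL} replaced the nonlocal term by a local one taken from the Minkowski formula, and their flow converges for all smooth star-shaped initial data.

For hypersurfaces with boundary in a ball, the corresponding Minkowski formula is due to Wang and Xia \cite{WX1}. It leads to the flow
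\begin{equation}\label{flow}
\begin{aligned}
(\partial_tx)^\perp&=\big(n\la x,a\ra+n\cos\theta\la\nu,a\ra-H\la X_a,\nu\ra\big)\nu&&\text{on }\Sigma_t,\\
\la\nu,\overline N\ra&=-\cos\theta&&\text{on }\partial\Sigma_t.
\end{aligned}
\end{equation}
Here $a\in\mathbb S^n$ is fixed, $\nu$ is the unit normal of $\Sigma_t$ pointing out of the enclosed domain $\Omega_t$, $H$ is the mean curvature, $\overline N$ is the outer normal of $\mathbb S^n$, and
\[X_a=\la x,a\ra x-\tfrac12(|x|^2+1)a.\]
For smooth capillary initial data with $\la X_a,\nu\ra>0$, Wang and Xia \cite{WX2} proved convergence when $\theta=\pi/2$. Wang and Weng \cite{WW} proved global existence and subsequential convergence to spherical caps when $|\cos\theta|<\frac{3n+1}{5n-1}$. Hu, Wei, Yang and Zhou \cite{HWYZ} treated strictly convex data with $\theta\in(0,\pi/2]$. For the analogous flow in a half-space, Mei, Wang and Weng \cite{MWW} reached all $\theta\in(0,\pi)$. Geodesic balls in space forms were studied by Mei and Weng \cite{MW}, and other umbilical supports by Guo \cite{Guo}, again with restrictions on the angle.

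To state our result we need two definitions. The integral curves of $X_a$ in $\B$ run from $a$ to $-a$. We call a set $\Omega\subset\B$ \emph{star-shaped} if, together with any point, it contains the part of the integral curve that precedes this point. A \emph{solution} of \eqref{flow} on an open time interval is a family of open star-shaped sets $\Omega_t$ with the following properties. The sets $\Sigma_t=\partial\Omega_t\cap\B$ form a smooth family of hypersurfaces, each crossing every integral curve once and transversally. They move by the first equation in \eqref{flow}. The second equation holds, as a limit, at all points of $\overline{\Sigma_t}\cap\mathbb S^n$ other than $\pm a$.

For each $\theta\in[0,\pi]$ and each volume in $(0,|\B|)$ there is one star-shaped domain $\mathcal C$ that is symmetric about the axis $\R a$ and bounded by a spherical cap, or a flat disc, of contact angle $\theta$. If $\theta=\pi$, it is a ball tangent to $\mathbb S^n$ at $a$. If $\theta=0$, it is the complement of a ball tangent at $-a$.

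\begin{thm}\label{main}
Let $\theta\in[0,\pi]$, and let $\Omega_0$ be a measurable star-shaped set with $0<|\Omega_0|<|\B|$. Then flow \eqref{flow} has a unique solution $(\Omega_t)_{t>0}$ with $|\Omega_t\triangle\Omega_0|\to0$ as $t\to0$. It preserves volume and has the following properties.
\begin{enumerate}
\item[(i)] Let $t>0$. If $0<\theta<\pi$, then $\Sigma_t$ is smooth up to the boundary. If $\theta=\pi$, the whole boundary of $\Omega_t$ in $\R^{n+1}$ is a closed $C^1$ hypersurface. If $\theta=0$, the same holds for $\B\setminus\overline{\Omega_t}$.
\item[(ii)] Let $\mathcal C$ be the cap domain of volume $|\Omega_0|$, and let $H_\infty$ be the mean curvature of its cap. Then
\begin{equation}\label{rate}
|\Omega_t\triangle\mathcal C|\le Ce^{-\lambda t},\qquad \lambda=\sqrt{n^2+2nH_\infty\cos\theta+H_\infty^2}>0,
\end{equation}
where $C$ depends only on $n$, $\theta$ and $|\Omega_0|$. For $t\ge1$, the convergence has the same rate in every $C^j$ norm, up to the boundary if $0<\theta<\pi$ and locally in $\B$ otherwise.
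\item[(iii)] For every $n$, $\theta$ and volume, there is an $\Omega_0$ with $t^{-1}\log|\Omega_t\triangle\mathcal C|\to-\lambda$.
\end{enumerate}
\end{thm}

The initial set need not have finite perimeter, satisfy the angle condition, or contain a neighbourhood of $a$. Star-shapedness is the natural remaining hypothesis, because \eqref{flow} is backward parabolic wherever $\la X_a,\nu\ra<0$.

The proof does not use the flatness of the ball. Scale a geodesic ball in a simply connected space form so that its boundary is isometric to $\mathbb S^n$, and let $\tau\in(-1,\infty)$ be the principal curvature of that boundary. The flow in this ball, with the corresponding notion of star-shapedness, is described in Section 2.1.

\begin{thm}\label{forms}
Theorem \ref{main} holds in every such geodesic ball, with
\[\lambda=\sqrt{n^2\sin^2\theta+(H_\infty+n\tau\cos\theta)^2}\]
and with constants that also depend on $\tau$.
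\end{thm}

Since the constant in \eqref{rate} depends on the solution only through its volume, we obtain a Liouville theorem with no assumption on curvature or on the behaviour as $t\to-\infty$.

\begin{cor}\label{ancient}
For every $\theta\in[0,\pi]$, a solution defined on $(-\infty,T)$ is a stationary cap.
\end{cor}

We write the flow as a conservation law. It is then an $L^1$ contraction, by the standard argument for such equations (compare \cite{Kr}). We prove a gradient estimate that depends neither on the angle nor on the initial data. Its test function is of the type used in \cite{Ko,WW}. Up to the radial function, it is the reciprocal of the capillary support function of \cite{MWW}, whose Neumann property was observed there.

At $\theta=0,\pi$ the boundary condition is no longer oblique, the gradient of the graph function is unbounded, and the limit passes through a zero of $X_a$. To handle this, we bound the mean curvature uniformly in the angle, using a quotient as in \cite{Ts}, and apply the regularity theory of almost minimizers of perimeter. The exact rate comes from a sharp Poincar\'e inequality together with barriers at the point of tangency.

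\medskip
\noindent\textit{The plan of the paper is the following.} Section 2 introduces coordinates and the regularity results that we use. In Section 3 we derive the scalar equation and study its stationary solutions. Section 4 contains the a priori estimates and the construction of the flow. In Section 5 we prove convergence and complete the proofs of the theorems.

\section{Preliminaries}

Throughout, $k:=\cos\theta$, and all constants may depend on $n$ and $\tau$.

\subsection{A conformal transformation}

Regard $\R^{n+1}$ as the hyperplane in $\R^{n+2}$ orthogonal to a unit vector $\e$. Let $\Sp$ be the open hemisphere of unit vectors $\xi\in\R^{n+2}$ with $\xi\perp a$ and $y:=\la\xi,\e\ra>0$. Its round metric is $\sigma$ and its connection is $\nabla$, so that $\nabla^2y=-y\sigma$ and $|\nabla y|^2=1-y^2$. On $\R\times\Sp$ put
\[W=\cosh s+\tau y,\qquad \bar g=W^{-2}(ds^2+\sigma).\]
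The map $(s,\xi)\mapsto(\xi-\sinh s\,a)/\cosh s$ identifies $\bar g$ with the metric $(1+\tau\la\cdot,\e\ra)^{-2}g_{\mathbb S^{n+1}}$ on the upper hemisphere. This is a geodesic ball of constant curvature $1-\tau^2$, whose boundary is a unit sphere with principal curvature $\tau$. Define
\[X=\partial_s,\qquad V=-\frac{\sinh s}{W},\qquad Y=-(\tau+y\cosh s)\partial_s+\sinh s\,\nabla y.\]
The Lie derivative of $\bar g$ along $X$ is $2V\bar g$, and $Y$ is a Killing field. The flow of Theorem \ref{forms} has contact angle $\theta$ and normal speed
\begin{equation}\label{speed}
f=nV+nk\,\bar g(Y,\nu)-H\bar g(X,\nu).
\end{equation}
Star-shapedness refers to $X$, and the ends $s=\mp\infty$ play the role of $\pm a$.

If $\tau=1$, then $x=(\xi-y\e-\sinh s\,a)/W$ is an isometry onto $\B$, under which $X=X_a$, $V=\la x,a\ra$ and $Y=a$. Thus \eqref{speed} is the speed in \eqref{flow}, and it suffices to prove Theorem \ref{forms}. The coordinate $z=e^s\xi$ gives the half-space picture used in \cite{WX2,WW}.

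Since $\tau>-1$, and in particular $W\ge\cosh s-1$, we have
\begin{equation}\label{W}
C^{-1}\cosh s\le W\le C\cosh s,\qquad \sinh^2s\le2W\cosh s.
\end{equation}

\subsection{Regularity results}

We use the following facts about quasilinear parabolic equations with smooth coefficients \cite{LSU,Li}. A bound for $|u|+|\nabla u|$ gives interior bounds for all derivatives. Under a smooth, strictly oblique boundary condition, these bounds hold up to the boundary at positive times, and smooth compatible data have a smooth solution for a short time.

A set $E$ is a $\Lambda$-minimizer in an open set $U\subset\R^{n+1}$ if
\[\operatorname{Per}(E;B)\le\operatorname{Per}(F;B)+\Lambda|E\triangle F|\]
for all balls $B\Subset U$ and all $F$ with $E\triangle F\Subset B$. Here $\partial E$ denotes the support of the perimeter measure. We recall three facts from \cite{Ta} and \cite[Chapters 21, 26, 28]{Ma}.
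\begin{itemize}
\item The class of $\Lambda$-minimizers is compact in $L^1_{\rm loc}(U)$, and the boundaries converge along with the sets.
\item Their tangent cones minimize perimeter.
\item If a tangent cone of $E$ at $z$ is a half-space, then $\partial E$ is a $C^{1,1/4}$ graph near $z$. The same holds, with uniform bounds in a fixed neighbourhood of $z$, for all $\Lambda$-minimizers sufficiently close to $E$ in $L^1_{\rm loc}$.
\end{itemize}
Moreover, a nonempty minimizing cone contained in a half-space is that half-space \cite[Chapter 15]{Gi}.

\begin{lem}\label{gmt}
Let $E\subset\R^{n+1}_+=\{\la z,\e\ra>0\}$ satisfy
\begin{equation}\label{almost}
\operatorname{Per}(E;B)\le\operatorname{Per}(F;B)+\Lambda\int_{E\triangle F}\frac{dz}{|z|}
\quad\text{whenever }E\triangle F\Subset B\Subset\R^{n+1}\setminus\{0\}.
\end{equation}
There are $\delta,C>0$, depending only on $n$ and $\Lambda$, such that $\partial E$ is $C^1$ in $\{\la z,\e\ra<\delta|z|\}$ and its outer normal satisfies there
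\begin{equation}\label{holder}
|\nu(z)-\nu(z')|\le C\big(|z-z'|/|z|\big)^{1/4}.
\end{equation}
If also $r^{-1}E\to\R^{n+1}_+$ in $L^1_{\rm loc}$ as $r\to0$, then $\partial E$ is $C^1$ near the origin.
\end{lem}

\begin{proof}
Condition \eqref{almost} is scale invariant. Let $E_j$ satisfy it, and let $z_j\in\partial E_j$ with $|z_j|=1$ and $\la z_j,\e\ra\to0$. A subsequence converges to a set in $\R^{n+1}_+$ with a boundary point $\lim z_j\in\partial\R^{n+1}_+$. The tangent cone at that point is the half-space. So along this subsequence the sets $\partial E_j$ are uniformly $C^{1,1/4}$ graphs in a fixed neighbourhood of $z_j$. The first assertion follows by contradiction.

Under the additional assumption, $r^{-1}\partial E$ converges in $C^1$ to $\partial\R^{n+1}_+$ on $\{1/2<|z|<2\}$. Hence near $0$ the set $\partial E$ is the graph of a function which is $o(|z|)$ and whose gradient tends to zero at $0$.
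\end{proof}

\section{A scalar equation}

\subsection{The divergence form}

Up to a null set, a measurable star-shaped set is $\{s<u(\xi)\}$ for a measurable function $u:\Sp\to[-\infty,\infty]$. The volume of the symmetric difference of two such sets is
\[d(u,w)=\int_{\Sp}\Big|\int_w^uW^{-n-1}ds\Big|\,d\xi.\]
A solution corresponds to a smooth finite function $u(\xi,t)$. Unless another argument is indicated, $W$ is evaluated at $s=u$. Put
\[v=\sqrt{1+|\nabla u|^2},\qquad p=\frac{\nabla u}v+k\nabla y,\qquad J[u]=W^{-n}p,\qquad
G=\frac1v\Big(I-\frac{\nabla u\otimes\nabla u}{v^2}\Big).\]
The matrix $G>0$ is the derivative of $p$ with respect to $\nabla u$. Note that $|p|\le2$ and $|J|\le C$.

The graph has $\nu=W(\partial_s-\nabla u)/v$ and $dA=W^{-n}v\,d\xi$. Its normal velocity times $dA$ is $W^{-n-1}u_t\,d\xi$. Also
\begin{align*}
\big(nV-H\bar g(X,\nu)\big)dA&=\dv_\Sigma X^T\,dA=\dv(W^{-n}\nabla u/v)\,d\xi,\\
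n\bar g(Y,\nu)\,dA&=-nW^{-n-1}\big(\tau+y\cosh u+\sinh u\la\nabla u,\nabla y\ra\big)d\xi=\dv(W^{-n}\nabla y)\,d\xi.
\end{align*}
The flow is therefore
\begin{equation}\label{scalar}
W^{-n-1}u_t=\dv J[u],\qquad\text{that is,}\qquad u_t=\mathcal F[u]:=W\dv p-n\la\nabla W,p\ra.
\end{equation}
At $y=0$ we have $\bar g(\nu,\overline N)+k=\la p,\nabla y\ra$. Moreover $J\to0$ as $|u|\to\infty$. So the angle condition in our definition is equivalent to
\begin{equation}\label{bc}
\la J[u],\nabla y\ra\to0\quad\text{uniformly as }y\to0,\text{ for each }t.
\end{equation}
The substitution $(u,k)\mapsto(-u,-k)$ preserves \eqref{scalar} and \eqref{bc}. It reduces $\theta=0$ to $\theta=\pi$, so from now on $-1\le k<1$.

\subsection{Key properties of the flow}

\begin{lem}\label{kato}
Let $U\Subset\Sp$ be a Lipschitz domain with outer normal $\mathbf n$, and let $u,w$ be smooth in $(\xi,t)$ for $\xi\in\overline U$. Put $\mathcal N[u]=W^{-n-1}u_t-\dv J[u]$. Then for almost every $t$,
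\[\frac d{dt}\int_U\Big(\int_w^uW^{-n-1}ds\Big)_+
\le\int_{U\cap\{u>w\}}(\mathcal N[u]-\mathcal N[w])+\int_{\partial U\cap\{u>w\}}\la J[u]-J[w],\mathbf n\ra.\]
\end{lem}

\begin{proof}
The left side is the integral of $\mathcal N[u]-\mathcal N[w]+\dv(J[u]-J[w])$ over $U\cap\{u>w\}$. In the divergence term, approximate the characteristic function by $\min\{(u-w)_+/\delta,1\}$ and integrate by parts. Since $p$ is bounded and monotone in $\nabla u$,
\[\la J[u]-J[w],\nabla(u-w)\ra\ge-C|u-w||\nabla(u-w)|.\]
The interior term is thus at most $C\int_{\{0<u-w<\delta\}}|\nabla(u-w)|$, which tends to zero with $\delta$.
\end{proof}

\begin{prop}\label{contraction}
Every solution preserves volume. For two solutions, $d(u(t),\tilde u(t))$ is nonincreasing. If $w\in C^\infty(\overline{\Sp})$ is independent of time, then
\begin{equation}\label{trace}
d(u(t),w)\le d(u(t'),w)+C_w(t-t')\qquad(t>t'),
\end{equation}
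where $C_w$ depends neither on $k$ nor on $u$.
\end{prop}

\begin{proof}
Take $U=\{y>\delta\}$. For the first assertion, integrate \eqref{scalar} over $U$. For the others, apply Lemma \ref{kato} to the two functions in both orders. Then integrate in time and let $\delta\to0$. The boundary flux of a solution disappears, by \eqref{bc} and dominated convergence. For $C_w$ take the maximum over $|k|\le1$ of $\int_{\Sp}|\dv J[w]|+\int_{\partial\Sp}|J[w]|$.
\end{proof}

\subsection{Spherical caps}

All vectors $\eta,q$ below are orthogonal to $a$. Consider a graph given by
\begin{equation}\label{sphere}
b\sinh u+c\cosh u=\ell:=\la\eta,\xi\ra,\qquad b^2-c^2+|\eta|^2=1,\quad b>0,
\end{equation}
with $D:=b\cosh u+c\sinh u>0$. In the coordinate $z$ it is part of a sphere. From $D\nabla u=\nabla\ell$ and $D^2=b^2-c^2+\ell^2$ we get $v=1/D$ and $\nabla u/v=\nabla\ell$. The conformal change formula gives its mean curvature:
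\[H=nW\ell-n\big(D\sinh u-\tau\la\nabla\ell,\nabla y\ra\big)=n(c+\tau\la\eta,\e\ra).\]
Since $D\cosh u-\ell\sinh u=b$, we also have, for every $q$,
\begin{equation}\label{identity}
W^{n+1}\dv\big(W^{-n}\nabla\la q,\xi\ra\big)
=-\frac nD\big(b\la q,\xi\ra+\la q,\eta\ra\sinh u+\tau\la q,\e\ra D\big).
\end{equation}

The choice $\eta=-k\e$ gives $p=0$. These are the stationary caps, namely
\[\bar u={\rm const}-\operatorname{arsinh}(y\cot\theta)\quad(|k|<1),\qquad \bar u=\log(y/b)\quad(k=-1).\]
For fixed $k$ they differ by constants, so exactly one of them encloses a given volume. We mark its quantities by a bar. Thus
\[\bar v=(\sin^2\theta+k^2y^2)^{-1/2},\qquad \bar G=\bar v^{-1}(I-k^2\nabla y\otimes\nabla y),\qquad \bar G\nabla y=\bar v^{-3}\nabla y.\]
Since $H_\infty=n(c-\tau k)$ and $b^2=c^2+\sin^2\theta$, the constant in Theorem \ref{forms} is
\[\lambda=nb.\]
The linearization of $\mathcal F$ at $\bar u$ is $L\zeta=\bar W^{n+1}\dv(\bar W^{-n}\bar G\nabla\zeta)$. Put
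\[dm=\bar W^{-n-1}d\xi,\qquad Q(\zeta)=\int_{\Sp}\bar W^{-n}\la\bar G\nabla\zeta,\nabla\zeta\ra\,d\xi.\]
For $q\perp\e$, let $\zeta_q=\bar v\la q,\xi\ra$. Differentiation gives $\bar G\nabla\zeta_q=\nabla\la q,\xi\ra$, so \eqref{identity} yields
\begin{equation}\label{eigen}
L\zeta_q=-\lambda\zeta_q.
\end{equation}

\begin{prop}\label{poincare}
Let $\zeta\in C^\infty(\overline{\Sp})$ if $|k|<1$, and $\zeta\in C_c^\infty(\Sp)$ if $k=-1$. Then
\[Q(\zeta)\ge\lambda\Big[\int\zeta^2dm-\frac1{m(\Sp)}\Big(\int\zeta\,dm\Big)^2\Big].\]
\end{prop}

\begin{proof}
The case $k=-1$ follows from the other by letting $k\to-1$ with $b$ fixed and $c>0$. So let $|k|<1$. We show that all nonzero Neumann eigenvalues of $-L$ are at least $\lambda$.

Separate variables using spherical harmonics on $\mathbb S^{n-1}$. In degree $j\ge1$, the lowest eigenvalue increases with $j$. In degree one it equals $\lambda$, because $\zeta_q$ is a Neumann eigenfunction with positive radial factor.

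In degree zero, define $\zeta_{\e}$ so that the right side of \eqref{identity}, for $u=\bar u$ and $q=\e$, equals $-\lambda\zeta_{\e}$. Since $\sinh\bar u=-(bky+cD)/\sin^2\theta$, we have $\zeta_{\e}=y\bar v/\sin^2\theta+{\rm const}$. With primes denoting $y$-derivatives, $\zeta_{\e}'=\bar v^3$. Hence $\bar G\nabla\zeta_{\e}=\nabla y$ and $L\zeta_{\e}=-\lambda\zeta_{\e}$. In particular $\lambda\zeta_{\e}=n\bar W$ at $y=1$.

Let $\zeta(y)$ be a nonconstant Neumann eigenfunction with eigenvalue $\mu$, and put $\psi=\zeta'/\zeta_{\e}'$. Then $\psi(0)=0$ and $-\mu\zeta=-\lambda\psi\zeta_{\e}+\bar W(1-y^2)\psi'$. Differentiating, we get
\[(\lambda-\mu)\psi\zeta_{\e}'=\big(\bar W(1-y^2)\psi'\big)'-\lambda\zeta_{\e}\psi'.\]
After a change of sign, $\psi$ has a positive maximum in $(0,1]$. At an interior maximum the right side is nonpositive. At $y=1$ it equals $-(n+2)\bar W\psi'\le0$. In both cases $\mu\ge\lambda$.
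\end{proof}

\section{A priori estimates}

In Sections 4.1 and 4.2 we assume that $|k|<1$ and that $u$ is a solution which is smooth on $\overline{\Sp}\times[0,T)$. The constants there are independent of $k$ unless stated otherwise.

\subsection{The gradient estimate}

Define
\[\Phi=v+k\la\nabla u,\nabla y\ra>0,\qquad \Psi=\la p,\nabla u\ra=\Phi-\frac1v,\qquad
P=G^{1/2}\nabla^2u\,G^{1/2}-kyI.\]
The endomorphism $\nabla p=G\nabla^2u-kyI$ is conjugate to the symmetric matrix $P$. Therefore $\operatorname{tr}(\nabla p\circ\nabla p)=|P|^2$, and $h:=\dv p$ satisfies $|h|\le\sqrt n|P|$. Put
\[\mathcal L\psi=\psi_t-W\dv(G\nabla\psi)+n\la G\nabla W+\sinh u\,p,\nabla\psi\ra.\]

We use the maximum principle in the following form. Let $\psi(\cdot,t)$ attain its maximum at $\xi_0$. If $\xi_0\in\partial\Sp$, assume that $\la G\nabla\psi,\nabla y\ra\ge0$ there. Then $\psi_t\le\mathcal L\psi$ at $\xi_0$. Indeed, at a boundary maximum $\nabla\psi$ is a nonpositive multiple of $\nabla y$, so the assumption forces $\nabla\psi=0$. The Hessian is then nonpositive on a half-space of directions, and hence on all directions.

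\begin{lem}\label{evolution}
We have
\begin{align}
\mathcal L\Phi&=-W|P|^2+h\Phi\sinh u-n\Phi^2\cosh u+O\big(W(1+\Phi+|P|)\big),\label{LPhi}\\
\mathcal Lu&=O\big(W(1+\Phi+|P|)\big),\qquad \mathcal Lu_t=(h\sinh u-n\Psi\cosh u)u_t,\label{Lu}\\
|\la G\nabla u,\nabla\Phi\ra|&\le C(1+\Phi)(1+|P|).\label{cross}
\end{align}
On $\partial\Sp$ we have $\la G\nabla\Phi,\nabla y\ra=\la G\nabla u_t,\nabla y\ra=0$.
\end{lem}

\begin{proof}
Since $\nabla^2y=-y\sigma$,
\begin{equation}\label{dPhi}
\nabla\Phi=\nabla^2u(p)-ky\nabla u,\qquad \nabla_pp=G\nabla\Phi+ky\,r,\quad\text{where } r:=G\nabla u-p.
\end{equation}
At a given point, choose an orthonormal frame with $u_1=|\nabla u|$. Then $G=\operatorname{diag}(v^{-3},v^{-1},\dots,v^{-1})$, $P_{11}=v^{-3}u_{11}-ky$, and $P_{1j}=v^{-2}u_{1j}$ for $j>1$. Hence
\begin{align*}
\dv(G\nabla u)&=\frac{h+nky}{v^2}-\frac{2u_1^2}{v^2}(P_{11}+ky)=O(1+|P|),\\
\la G\nabla u,\nabla\Phi\ra&=(P_{11}+ky)\Psi+\frac{u_1}v\sum_{j>1}P_{1j}p_j-\frac{kyu_1^2}{v^3}.
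\end{align*}
The second line proves \eqref{cross}. The first line, together with \eqref{scalar} and $\nabla W=\sinh u\nabla u+\tau\nabla y$, gives the bound for $\mathcal Lu$. The formula for $\mathcal Lu_t$ is the time derivative of \eqref{scalar}.

Next, \eqref{scalar} gives
\[\Phi_t=\la p,\nabla u_t\ra=W\la p,\nabla h\ra+h\la p,\nabla W\ra-n\nabla^2W(p,p)-n\la\nabla W,\nabla_pp\ra.\]
By the Ricci identity and \eqref{dPhi},
\begin{align*}
\la p,\nabla h\ra&=\dv(\nabla_pp)-|P|^2-(n-1)|p|^2,\\
\nabla^2W(p,p)&=\Psi^2\cosh u+\big(\la p,\nabla\Phi\ra+ky\Psi\big)\sinh u-\tau y|p|^2.
\end{align*}
Substituting, we obtain
\begin{align*}
\mathcal L\Phi={}&-W|P|^2+h\Psi\sinh u-n\Psi^2\cosh u\\
&+\tau h\la p,\nabla y\ra+kW\dv(yr)+\big(n\tau y-(n-1)W\big)|p|^2-nky\big(\Psi\sinh u+\la\nabla W,r\ra\big).
\end{align*}
Now $|\Psi-\Phi|\le1$, $|r|\le3$, $|\la r,\nabla u\ra|\le\Phi+2$ and $\dv r=O(1+|P|)$. With \eqref{W}, this gives \eqref{LPhi}.

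Finally, $p$ is tangent to the totally geodesic boundary $\partial\Sp$, and hence so is $\nabla_pp$. By \eqref{dPhi}, $\nabla_pp=G\nabla\Phi$ there. Likewise $p_t=G\nabla u_t$ is tangent to $\partial\Sp$.
\end{proof}

\begin{prop}\label{gradient}
There is a constant $C_0=C_0(n,\tau)$ such that $\Phi\le\max\{C_0,8/(nt)\}$.
\end{prop}

\begin{proof}
By Young's inequality and \eqref{W},
\[|h\Phi\sinh u|\le\frac23W|P|^2+\frac{3n\sinh^2u}{8W}\Phi^2\le\frac23W|P|^2+\frac{3n}4\Phi^2\cosh u.\]
The remaining third of $W|P|^2$ in \eqref{LPhi} absorbs the error $O(W|P|)$. Thus
\[\mathcal L\Phi\le\Big(-\frac n4\Phi^2+C(1+\Phi)\Big)\cosh u\le-\frac n8\Phi^2\qquad\text{where }\Phi\ge C_0.\]
The maximum principle gives the result.
\end{proof}

We record three consequences of a bound $\Phi\le M$. First, $1-|k||\nabla y|\ge\frac12(1-k^2|\nabla y|^2)$ implies
\begin{equation}\label{vbound}
v\le\frac{2M}{\sin^2\theta+k^2y^2}\le\frac{2M}{\max\{\sin^2\theta,y^2\}}.
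\end{equation}

Second, suppose that $\{s<u\}$ and its complement both have volume at least $v_0>0$. Choose $\delta$ so small that $\R\times\{y<\delta\}$ has volume less than $v_0/2$. By \eqref{vbound}, the oscillation of $u$ on $\{y\ge\delta\}$ is bounded. If $|u|$ were very large there, one of the two volumes would be less than $v_0$. Hence
\begin{equation}\label{height}
|u|\le C(M,v_0,\delta)\ \text{ on }\{y\ge\delta\},\qquad |u|\le C(M,v_0,\theta)\ \text{ on }\Sp.
\end{equation}

Third, let $k\le0$. Wherever $\la\nabla u,\nabla y\ra<0$, we have $v\le\Phi\le M$. Integrating along a meridian gives
\begin{equation}\label{meridian}
u(\xi)\le u(\xi')+2M\quad\text{if $\xi'$ lies on the shortest arc from $\xi$ to $\e$.}
\end{equation}
In particular, $u\le C(M,v_0)$ on all of $\Sp$ when $k\le0$.

\subsection{The mean curvature estimate}

\begin{prop}\label{meancurv}
Let $-1<k\le0$, and suppose that $\Phi\le M$ and $u\le M$ for $t\ge t_0$. Then
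\[|\dv(\nabla u/v)|\le C(M)\big(1+(t-t_0)^{-1/2}\big)\qquad(t>t_0).\]
\end{prop}

\begin{proof}
Constants may now depend on $M$. Put $\psi=e^{-u}(2M-\Phi)$ and $Z=u_t/\psi$. Since $u\le M$, the function $\psi$ is comparable to $W$. By \eqref{scalar}, $1+|Z|$ is then comparable to $1+|h|$. Lemma \ref{evolution} gives
\[\frac{\mathcal L\psi}\psi=-\mathcal Lu-W\la G\nabla u,\nabla u\ra-\frac{\mathcal L\Phi+2W\la G\nabla u,\nabla\Phi\ra}{2M-\Phi}
\ge\frac{W|P|^2}{2M}-CW(1+|P|).\]
On the boundary, where $Z\ne0$,
\[\la G\nabla|Z|,\nabla y\ra=|Z|\la G\nabla u,\nabla y\ra=-k|Z|v^{-2}\ge0.\]
At a positive spatial maximum of $|Z|$ we therefore have $\nabla Z=0$ and, by \eqref{Lu},
\[\partial_t|Z|\le\Big(\frac{\mathcal Lu_t}{u_t}-\frac{\mathcal L\psi}\psi\Big)|Z|
\le W\Big(-\frac{|P|^2}{2M}+C(1+|P|)\Big)|Z|.\]
Since $|P|\ge|Z|/C-C$ and $W\ge1/C$, the right side is at most $-|Z|^3/C$ when $|Z|$ is large. Hence $|Z|\le C(1+(t-t_0)^{-1/2})$. The result follows because $\dv(\nabla u/v)=h+nky$.
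\end{proof}

\subsection{Existence and regularity}

\begin{prop}\label{existence}
Let $-1\le k<1$, and let $\Omega_0=\{s<u_0\}$ and its complement have positive volume. There is a unique solution on $(0,\infty)$ with $d(u(t),u_0)\to0$ as $t\to0$, and it has property (i) of Theorem \ref{main}.

For $t\ge1$, the function $u$ and all its derivatives are bounded on $\overline{\Sp}$ if $|k|<1$, and on compact subsets of $\Sp$ if $k=-1$. If $k=-1$ and $t\ge1$, then \eqref{meridian} also holds with $M=M(n,\tau)$, and
\begin{equation}\label{weighted}
\|u(\cdot,t)\|_{C^{1,1/4}(\{y\ge\delta\})}\le C\delta^{-5}\qquad(0<\delta\le1/2).
\end{equation}
These bounds depend on $\Omega_0$ only through its volume.
\end{prop}

\begin{proof}
Uniqueness follows from Proposition \ref{contraction}.

\emph{Step 1: approximation.} Let $k_j=k$ if $|k|<1$, and let $k_j\in(-1,0)$ tend to $-1$ otherwise. Choose $u_{0,j}\in C^\infty(\overline{\Sp})$ with $d(u_{0,j},u_0)\to0$. By changing it on $\{y<1/j\}$, we may assume that $u_{0,j}$ coincides near $\partial\Sp$ with a stationary cap for $k_j$. Then all compatibility conditions hold, and the boundary condition is strictly oblique because $|k_j|<1$. So there is a smooth solution $u_j$ for a short time. By Proposition \ref{gradient}, \eqref{vbound} and \eqref{height}, it exists for all time.

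The same estimates show that a subsequence converges locally smoothly on $\Sp\times(0,\infty)$ to a function $u$ which satisfies \eqref{scalar} and has the stated derivative bounds. For every smooth $w$, \eqref{trace} gives in the limit
\[d(u(t),u_0)\le2d(u_0,w)+C_wt.\]
Hence $d(u(t),u_0)\to0$ as $t\to0$. If $|k|<1$, the convergence is smooth up to $\partial\Sp$, and the proof is complete. If $k=-1$, then \eqref{vbound} and \eqref{meridian} pass to the limit, and it remains to study the boundary.

\emph{Step 2: almost minimality for $k=-1$.} Fix $t>0$. In the half-space picture, let $E_j=\{e^s\xi:s<u_j(\xi,t)\}$, and define $E$ in the same way. These sets are uniformly bounded by \eqref{meridian}, and $E_j\to E$ in $L^1$. Define a vector field by
\[N_j(\rho\xi)=\frac{\xi-\nabla u_j}{v_j}\ \text{ in }\R^{n+1}_+,\qquad N_j=k_j\e\ \text{ in the lower half-space.}\]
By the boundary condition, its normal component is continuous across $\partial\R^{n+1}_+\setminus\{0\}$. In the upper half-space its divergence is $(n/v_j-\dv(\nabla u_j/v_j))/|z|$. Proposition \ref{meancurv} thus gives
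\[|N_j|\le1,\qquad|\dv N_j|\le\Lambda/|z|\]
in the sense of distributions on $\R^{n+1}\setminus\{0\}$. The constant $\Lambda$ is independent of large $j$, and is uniform for $t\ge1$.

The outer normal component of $N_j$ is $1$ on the graph, and $|k_j|$ on the flat part of $\partial E_j$. Let $0\le\varphi\in C_c^\infty(\R^{n+1}\setminus\{0\})$, and let $F$ have locally finite perimeter in $\R^{n+1}\setminus\{0\}$. Then
\begin{align*}
|k_j|\int\varphi\,|D1_{E_j}|&\le\int_{E_j}\dv(\varphi N_j)\\
&\le\int\varphi\,|D1_F|+\int_{E_j\triangle F}\Big(\frac{\Lambda\varphi}{|z|}+|D\varphi|\Big).
\end{align*}
Let $j\to\infty$ and use lower semicontinuity. Taking $\varphi=1$ on the ball $B$ shows that $E$ satisfies \eqref{almost}.

\emph{Step 3: tangential contact.} Since $u$ is finite on $\Sp$, we have $r^{-1}E\to\R^{n+1}_+$ as $r\to0$. By Lemma \ref{gmt} and interior smoothness, $\partial E$ is a closed $C^1$ hypersurface. As $E\subset\R^{n+1}_+$, its outer normal at points of $\partial\R^{n+1}_+$ is $-\e$. This is the angle condition for $\theta=\pi$. Hence $u$ is a solution and (i) holds.

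For $t\ge1$, the interior estimates extend \eqref{holder} to the whole graph. On the convex set $\{y\ge\delta\}$ we have $v\le C\delta^{-2}$. So the Euclidean normal $\nu=(\xi-\nabla u)/v$, as a function of $\xi$, has $C^{1/4}$ norm at most $C\delta^{-1/2}$ there. Since $\nabla u=\xi-\nu/\la\nu,\xi\ra$ and $\la\nu,\xi\ra=1/v$, estimate \eqref{weighted} follows.
\end{proof}

\section{Convergence}

Fix $k$ and the volume. Let $\bar u$ be the corresponding cap, let $u$ be any solution on $(0,\infty)$ with this volume, and put $\zeta=u-\bar u$. In Sections 5.1 and 5.2, constants may depend on $k$ and on the volume, but not otherwise on $u$.

Since $p$ vanishes for $\bar u$, we have
\begin{equation}\label{linear}
J[u]=\tilde G\nabla\zeta,\qquad\zeta_t=W^{n+1}\dv(\tilde G\nabla\zeta),\qquad
\tilde G:=W^{-n}\int_0^1G(\nabla\bar u+r\nabla\zeta)\,dr.
\end{equation}

\subsection{An energy inequality}

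\begin{lem}\label{qualitative}
As $t\to\infty$, we have $\zeta\to0$ smoothly on $\overline{\Sp}$ if $|k|<1$, and locally smoothly on $\Sp$ if $k=-1$. The convergence is uniform over all solutions of the given volume.
\end{lem}

\begin{proof}
The functional $\int_{\Sp}\int_0^\zeta\tanh s\,W(\bar u+s)^{-n-1}ds\,d\xi$ lies between zero and the volume of the ball. Multiplying \eqref{scalar} by $\tanh\zeta$ and using \eqref{bc}, we get
\[\int_1^\infty\int_{\Sp}\frac{\la\tilde G\nabla\zeta,\nabla\zeta\ra}{\cosh^2\zeta}\,d\xi\,dt\le C.\]
Take any solutions $u_j$ and times $t_j\to\infty$. There are $t_j'\in[1,t_j]$ at which the inner integral tends to zero. By Proposition \ref{existence}, a subsequence of $u_j(t_j')$ converges locally smoothly to $\bar u+{\rm const}$. The constant is zero, because the volume is fixed. By Proposition \ref{contraction},
\[d(u_j(t_j),\bar u)\le d(u_j(t_j'),\bar u)\to0\]
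along this subsequence. The uniform derivative bounds now give the result.
\end{proof}

If $|k|<1$, put $\varphi=1$ and $R=0$. If $k=-1$, fix a smooth function $\varphi_0$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Given a small positive function $y_0(t)$ with $|y_0'|\le\lambda y_0$, put
\[\varphi=\varphi_0(y/y_0),\qquad
R=\int_{\{y_0\le y\le2y_0\}}\zeta^2dm+\big|(\Omega_t\triangle\mathcal C)\cap\{y\le2y_0\}\big|^2.\]
In this case $\bar W^{-1}$ is comparable to $y$, and $\bar G\nabla y=y^3\nabla y$. Hence
\begin{equation}\label{cutoff}
\bar W\la\bar G\nabla\varphi,\nabla\varphi\ra+|\varphi_t|\le C\,1_{\{y_0\le y\le2y_0\}}.
\end{equation}
In both cases define
\[\mathcal E=\int_{\Sp}\varphi^2\int_0^\zeta2s\,W(\bar u+s)^{-n-1}ds\,d\xi,\qquad
\omega=\sup_{\operatorname{supp}\varphi}(|\zeta|+|\nabla\zeta|).\]

\begin{lem}\label{energy}
Whenever $\omega$ is sufficiently small, we have
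\[\mathcal E'\le-2(\lambda-C\omega)\mathcal E+CR,\qquad d(u,\bar u)^2\le C(\mathcal E+R).\]
The constants, including the bound required of $\omega$, are independent of $y_0$.
\end{lem}

\begin{proof}
We have $G=v^{-1}(I+\nabla u\otimes\nabla u)^{-1}$. Changing $\nabla u$ by a vector of length at most $\omega$ changes both $v$ and the quadratic form $I+\nabla u\otimes\nabla u$ by a factor $1+O(\omega)$, however large $\nabla u$ is. Also $|\partial_s\log W|\le C$. Consequently, as quadratic forms on $\operatorname{supp}\varphi$,
\[\tilde G=(1+O(\omega))\bar W^{-n}\bar G,\qquad\text{and}\qquad\mathcal E=(1+O(\omega))\int\varphi^2\zeta^2dm.\]
Multiply \eqref{scalar} by $2\varphi^2\zeta$, integrate by parts, and use
\begin{equation}\label{localization}
\la\tilde G\nabla\zeta,\nabla(\varphi^2\zeta)\ra=\la\tilde G\nabla(\varphi\zeta),\nabla(\varphi\zeta)\ra-\zeta^2\la\tilde G\nabla\varphi,\nabla\varphi\ra.
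\end{equation}
With \eqref{cutoff}, this gives $\mathcal E'\le-2(1-C\omega)Q(\varphi\zeta)+CR$.

The volume constraint says that $\int_{\Sp}\int_{\bar u}^uW^{-n-1}ds\,d\xi=0$. It implies
\[\Big|\int\varphi\zeta\,dm\Big|\le C\omega\mathcal E^{1/2}+R^{1/2}.\]
Proposition \ref{poincare}, applied to $\varphi\zeta$, now gives the first inequality. The second follows from the Cauchy--Schwarz inequality on $\{\varphi=1\}$.
\end{proof}

\begin{prop}\label{openrange}
If $|k|<1$, then $\|\zeta(\cdot,t)\|_{C^j(\overline{\Sp})}\le C_je^{-\lambda t}$ for $t\ge1$.
\end{prop}

\begin{proof}
Lemmas \ref{qualitative} and \ref{energy} first give $\mathcal E\le Ce^{-\lambda t}$. By interpolation with the derivative bounds, $\omega$ decays exponentially, so $\int_1^\infty\omega\,dt\le C$. Lemma \ref{energy} then improves the estimate to $\mathcal E\le Ce^{-2\lambda t}$. Finally, \eqref{linear} is a uniformly parabolic linear equation with a homogeneous conormal condition, and its coefficients are bounded in every $C^j$ for $t\ge1$. Linear estimates give the result.
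\end{proof}

\subsection{The tangential case}

Now let $k=-1$, so that $\bar u=\log(y/b)$. Put
\[\alpha=\frac1{30},\qquad\gamma=n-2+2\kappa>0,\qquad\mu=\lambda-2b\kappa\gamma,\]
where $\kappa\in(0,1/2)$ is so small that $\alpha\mu>4b\kappa$. This last condition is equivalent to
\begin{equation}\label{gain}
\mu(2+\alpha\gamma)>2\lambda.
\end{equation}
For parameters $\ve_0$ and $T$, write
\[\ve=\ve(t)=\ve_0e^{-\mu(t-T)},\qquad y_*=\tfrac32b(2\ve)^{1/(2-\kappa)}.\]

\begin{lem}\label{barrier}
There are $y_1,C>0$ with the following property. Let $\ve_0$ be sufficiently small, and let $T$ be sufficiently large depending on $\ve_0$. If $|\zeta|\le\ve$ on $\{y=y_1\}\times[T,T^*]$, then for $t\in[T,T^*]$,
\[|\zeta|\le C\ve y^{\kappa-2}\ \text{ on }\{y_*\le y\le y_1\},\qquad e^u\le Cy_*\ \text{ on }\{y\le y_*\}.\]
\end{lem}

\begin{proof}
Let $w(y,t)$ be given implicitly by $y=g(s,t)$, $s=w$, where $g_s>0$. For this graph $p=\chi\nabla y$, with
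\[\chi=(1-\Gamma)^{-1/2}-1,\qquad\Gamma=g^2-g_s^2.\]
From the definition of $\mathcal F$,
\[g_s\mathcal F[w]=(1-g^2)(W\chi_s-n\chi\sinh s)-n(\tau+g\cosh s)g_s\chi.\]
We take
\[g=be^s(1+\beta),\qquad\beta=\pm\ve e^{(\kappa-2)s},\]
on the range where $g\ge0$ and $g_s>0$. There $-1\le\beta<1/(1-\kappa)<2$, and
\[\Gamma=b^2e^{2s}(2-\kappa)\beta(2+\kappa\beta).\]
As $s\to-\infty$, uniformly for $\beta$ in this range,
\begin{align*}
g_s\mathcal F[w]&=\tfrac14e^{-s}(\Gamma_s+n\Gamma)+O(e^{3s}|\beta|)\\
&=be^s\beta\Big\{\frac b4(2-\kappa)(2n+2\kappa+\kappa\gamma\beta)+O(e^{2s})\Big\}.
\end{align*}
The expression in braces is at least $\lambda-b\kappa\gamma-Ce^{2s}$, which exceeds $\mu$ when $e^s$ is small. On the other hand, $g_sw_t=-g_t=\mu be^s\beta$. So the choice $\beta<0$ gives a supersolution $w^+>\bar u$, defined and finite down to $y=0$. The choice $\beta>0$ gives a subsolution $w^-<\bar u$, defined for $y\ge y_-(t):=\min_sg>0$. Its slope $\partial_yw^-$ tends to $+\infty$ at $y_-(t)$.

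For $y\ge y_*$, both barriers have $|\beta|\le1/2$, and $w^\pm-\bar u=-\log(1+\beta)$. Thus
\begin{equation}\label{size}
|w^\pm-\bar u|\le C\ve y^{\kappa-2}\ \ (y\ge y_*),\qquad e^{w^+}\le2y_*/b\ \ (y\le y_*).
\end{equation}
If $y_*\le y_1$, then $e^{w^\pm}\le2y_1/b$ for $y\le y_1$. Fix $y_1$ so small that the differential inequalities hold in this region and that $|w^\pm-\bar u|\ge|\beta|/2\ge\ve$ at $y=y_1$. By \eqref{size}, it suffices to prove $w^-\le u\le w^+$ on $\{y\le y_1\}$, wherever the barriers are defined.

These inequalities hold at $y=y_1$ by assumption. At $t=T$, the barriers depend on $\ve_0$ but not on $T$. Choose $y'>0$ with $\bar u(y')+1+2M\le w^+(0,T)$. For large $T$, the inequalities at time $T$ follow from Lemma \ref{qualitative} on compact sets, and from \eqref{meridian} on $\{y\le y'\}$.

For the upper bound at later times, apply Lemma \ref{kato} on $\{\delta<y<y_1\}$. Since $\chi<0$ for $w^+$, we have $\la J[w^+],\mathbf n\ra\ge0$ at $y=\delta$. Letting $\delta\to0$ and using \eqref{bc} gives $u\le w^+$.

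For the lower bound, suppose that $e^{-Kt}(w^--u)$ has a positive maximum on the compact set $\{y_-(t)\le y\le y_1,\ T\le t\le T^*\}$, on which $u$ is smooth. The maximum is not at $y_-(t)$, because of the infinite slope. It is also not at $y_1$ or at time $T$. So at the maximum $\nabla w^-=\nabla u$ and $\nabla^2w^-\le\nabla^2u$, and
\[K(w^--u)\le(w^--u)_t\le\mathcal F[w^-]-\mathcal F[u]\le C'(w^--u).\]
Here $C'$ is independent of $K$. Choosing $K>C'$ gives a contradiction.
\end{proof}

\begin{prop}\label{endpoint}
If $k=-1$, then $d(u(t),\bar u)\le Ce^{-\lambda t}$. For $t\ge1$, the same rate holds for all $C^j$ norms of $\zeta$ on compact subsets of $\Sp$.
\end{prop}

\begin{proof}
Take $y_0=\ve^\alpha$ in the definition of $\mathcal E$. For small $\ve_0$ we have $y_*\le y_0\le y_1/4$ for all $t\ge T$. Given $\ve_0$, use Lemma \ref{qualitative} to choose $T\ge1$ so large that Lemma \ref{barrier} applies and
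\[\mathcal E(T)\le\ve_0^{2+\alpha\gamma},\qquad|\zeta|\le\ve/2\ \text{ on }\{y\ge y_1\}\times[T,T+1].\]
The constants $C$ below are independent of $\ve_0$ and $T$. Suppose that
\begin{equation}\label{bootstrap}
|\zeta|\le\ve\quad\text{on }\{y\ge y_1\}\times[T,T^*].
\end{equation}

The measure $dm$ is comparable to $y^{n+1}d\xi$, and $\int_{-\infty}^uW^{-n-1}ds\le Ce^{(n+1)u}$. Lemma \ref{barrier} therefore gives, on $[T,T^*]$,
\[\big|(\Omega_t\triangle\mathcal C)\cap\{y\le2y_0\}\big|\le Cy_*^{n+2}+C\ve\int_{y_*}^{2y_0}y^{n-1+\kappa}dy\le C\ve y_0^{n+\kappa}\]
and $\int_{\{y_0\le y\le2y_0\}}\zeta^2dm\le C\ve^2y_0^\gamma$. Hence $R\le C\ve^{2+\alpha\gamma}$.

On $\{y\ge y_0\}$ we have $|\zeta|\le C\ve y_0^{-2}=Cy_0^{28}$. Interpolating with \eqref{weighted}, we obtain
\[\omega\le C(y_0^{28})^{1/5}(y_0^{-5})^{4/5}\le Cy_0=C\ve^\alpha.\]
For small $\ve_0$, Lemma \ref{energy} now reads
\[\mathcal E'\le-2(\lambda-C\ve^\alpha)\mathcal E+C\ve^{2+\alpha\gamma}.\]
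By \eqref{gain} and Gronwall's inequality,
\begin{equation}\label{decay}
\mathcal E(t)+R(t)\le C\ve_0^{2+\alpha\gamma}e^{-2\lambda(t-T)}\qquad(T\le t\le T^*).
\end{equation}

Equation \eqref{linear} is uniformly parabolic on $\{y\ge y_1/2\}$, where $\varphi=1$. For $T+1\le t\le T^*$, interior estimates give
\[\sup_{\{y\ge y_1\}}|\zeta(\cdot,t)|\le C\sup_{[t-1,t]}\mathcal E^{1/2}\le C\ve_0^{\alpha\gamma/2}\ve(t).\]
Fix $\ve_0$ so small that the right side is at most $\ve(t)/2$. This strictly improves \eqref{bootstrap}. By continuity, \eqref{bootstrap} and \eqref{decay} hold for all $t\ge T$. The assertions follow from Lemma \ref{energy} and from interior estimates for \eqref{linear}.
\end{proof}

\subsection{Sharpness of the rate}

\begin{prop}\label{sharp}
For each $k\in[-1,1)$ and each volume, there is a solution with $t^{-1}\log d(u(t),\bar u)\to-\lambda$.
\end{prop}

\begin{proof}
\textbf{Case 1}: $|k|<1$. In \eqref{sphere}, keep the value of $c$ that belongs to $\bar u$. Take $\eta=-k\e+q(t)$, where $q\perp\e$, $0<|q(0)|<\sin\theta$, and
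\[b(t)=\sqrt{c^2+\sin^2\theta-|q|^2},\qquad q'=-nb(t)q.\]
Then $p=\nabla\la q,\xi\ra$ satisfies the boundary condition, and $b'=n|q|^2=n\la q,\eta\ra$. Differentiating \eqref{sphere} gives $Du_t=\la q',\xi\ra-b'\sinh u$. By \eqref{identity}, $u$ is a solution. Since $nb(t)=\lambda+O(|q|^2)$ and $u-\bar u=\zeta_q+O(|q|^2)$, the distance $d(u(t),\bar u)$ is comparable to $e^{-\lambda t}$.

\textbf{Case 2}: $k=-1$. Fix a unit vector $q\perp\e$. Let $u_0=\la q,\xi\ra+{\rm const}$, with the constant chosen to give the required volume. The reflection $u^*$ of $u$ across $q^\perp$ is also a solution. Put $U_0=\{\xi\in\Sp:\la q,\xi\ra>0\}$. Lemma \ref{kato} on $U_0\cap\{y>\delta\}$, with $\delta\to0$, shows that $u\ge u^*$ on $U_0$. By the strong maximum principle, $w:=u-u^*>0$ on $U_0$ for $t>0$. Moreover $w_t=L_tw$, where the coefficients of the linear operator $L_t$ converge locally uniformly to those of $L$.

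Fix $\lambda'>\lambda$. The function $\zeta_q=\la q,\xi\ra/y$ belongs to $L^2(dm)$ and vanishes where $\la q,\xi\ra=0$. By \eqref{eigen}, \eqref{cutoff} and the identity \eqref{localization} for $\bar G$, the Rayleigh quotient of $\varphi\zeta_q$ on $U_0$ tends to $\lambda$ as $y_0\to0$. Hence there is a smooth domain $U\Subset U_0$ on which the first Dirichlet eigenvalue $\lambda_U$ of $-L$ is less than $\lambda'$.

Let $\psi>0$ be the corresponding eigenfunction, and choose $r>1$ with $r\lambda_U<\lambda'$. By the Hopf lemma,
\[(L+\lambda')\psi^r=\psi^{r-2}\big[(\lambda'-r\lambda_U)\psi^2+r(r-1)\bar W\la\bar G\nabla\psi,\nabla\psi\ra\big]\ge C^{-1}\psi^{r-2}\]
in $U$, while $|(L_t-L)\psi^r|\le o(1)\psi^{r-2}$. So $e^{-\lambda't}\psi^r$ is a subsolution for large $t$, and the maximum principle gives $w\ge C^{-1}e^{-\lambda't}\psi^r$ on $U$. Therefore, for large $t$,
\[2d(u(t),\bar u)\ge d(u(t),u^*(t))\ge C^{-1}e^{-\lambda't}.\]
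Since $\lambda'>\lambda$ is arbitrary, Proposition \ref{endpoint} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{forms}}]
By the symmetry $(u,k)\mapsto(-u,-k)$, we may assume $-1\le k<1$. Existence, uniqueness, conservation of volume and (i) are contained in Propositions \ref{contraction} and \ref{existence}. Assertion (ii) follows from Propositions \ref{openrange} and \ref{endpoint}, where the $C^j$ norms are those of the graph function $u-\bar u$. Assertion (iii) is Proposition \ref{sharp}. Theorem \ref{main} is the case $\tau=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{ancient}}]
By Proposition \ref{contraction}, the volume is constant, and after any time $t'$ the solution coincides with the one starting from $\Omega_{t'}$. Hence $|\Omega_t\triangle\mathcal C|\le Ce^{-\lambda(t-t')}$ with $C$ independent of $t'$. Letting $t'\to-\infty$ gives $\Omega_t=\mathcal C$.
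\end{proof}

\begin{thebibliography}{99}

\bibitem{Gi} Giusti, E.: Minimal Surfaces and Functions of Bounded Variation. Birkh\"auser (1984)

\bibitem{GL} Guan, P., Li, J.: A mean curvature type flow in space forms. Int. Math. Res. Not. (2015), arXiv:1309.5099

\bibitem{Guo} Guo, J.: A mean curvature type flow with capillary boundary lying on an umbilical support hypersurface in hyperbolic space. arXiv:2612.46866

\bibitem{HWYZ} Hu, Y., Wei, Y., Yang, B., Zhou, T.: On the mean curvature type flow for convex capillary hypersurfaces in the ball. Calc. Var. Partial Differential Equations 62 (2023), arXiv:2209.12488

\bibitem{Hu} Huisken, G.: The volume preserving mean curvature flow. J. Reine Angew. Math. 382 (1987)

\bibitem{Ko} Korevaar, N.: Maximum principle gradient estimates for the capillary problem. Comm. Partial Differential Equations 13 (1988)

\bibitem{Kr} Kru\v zkov, S.N.: First order quasilinear equations in several independent variables. Mat. Sb. 81 (1970)

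\bibitem{LSU} Lady\v zenskaja, O.A., Solonnikov, V.A., Ural'ceva, N.N.: Linear and Quasilinear Equations of Parabolic Type. Amer. Math. Soc. (1968)

\bibitem{Li} Lieberman, G.M.: Second Order Parabolic Differential Equations. World Scientific (1996)

\bibitem{Ma} Maggi, F.: Sets of Finite Perimeter and Geometric Variational Problems. Cambridge Univ. Press (2012)

\bibitem{MWW} Mei, X., Wang, G., Weng, L.: A constrained mean curvature flow and Alexandrov--Fenchel inequalities. Int. Math. Res. Not. (2024), arXiv:2209.13463

\bibitem{MW} Mei, X., Weng, L.: A constrained mean curvature type flow for capillary boundary hypersurfaces in space forms. J. Geom. Anal. 33 (2023)

\bibitem{Ta} Tamanini, I.: Boundaries of Caccioppoli sets with H\"older-continuous normal vector. J. Reine Angew. Math. 334 (1982)

\bibitem{Ts} Tso, K.: Deforming a hypersurface by its Gauss--Kronecker curvature. Comm. Pure Appl. Math. 38 (1985)

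\bibitem{WW} Wang, G., Weng, L.: A mean curvature type flow with capillary boundary in a unit ball. Calc. Var. Partial Differential Equations 59 (2020), arXiv:2001.03118

\bibitem{WX1} Wang, G., Xia, C.: Uniqueness of stable capillary hypersurfaces in a ball. Math. Ann. 374 (2019)

\bibitem{WX2} Wang, G., Xia, C.: Guan--Li type mean curvature flow for free boundary hypersurfaces in a ball. Comm. Anal. Geom. 30 (2022), arXiv:1910.07253

\end{thebibliography}

\end{document}
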